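\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\K{\mathbb K}\def\T{\mathbb T}\def\Sh{\mathbb S}
\def\F{\mathfrak F}\def\FF{\mathscr F}\def\m{\mathfrak m}
\def\A{\mathcal A}\def\D{\mathcal D}\def\U{\mathcal U}
\def\Fi{\varphi}\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Degeneration and wall-crossing]{Degeneration and wall-crossing\\ in Morse--Bott--Floer spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

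\begin{abstract}
The Morse--Bott--Floer spectral sequence of Ritter and \v{Z}ivanovi\'c describes a filtration on the quantum cohomology of a symplectic $\C^*$-manifold. In general its first page was known only as the limit of further spectral sequences. In characteristic zero, and away from an explicit finite set of primes, we prove that the first page is the ordinary cohomology of the manifolds of periodic orbits. More precisely, the continuation map across a period is isomorphic to the intersection form of a torsion submanifold. When $c_1=0$ and the characteristic is zero, we recover all the differentials, and the filtration itself, from the shift operator. The proofs impose a cyclic symmetry of large prime order on Floer's equation. As applications, we settle ranks left open for a Slodowy variety and for a Higgs moduli space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

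\section{Overview of the results}

\subsection{The Morse--Bott--Floer spectral sequence}
Let $(Y,\omega,I,\Fi)$ be a symplectic $\C^*$-manifold over a convex base, in the sense of Ritter--\v{Z}ivanovi\'c \cite{RZ1}, with proper moment map $H$ and fixed locus $\F=\sqcup\F_\alpha$. Examples include Conical Symplectic Resolutions (CSRs), Higgs moduli spaces and semiprojective toric manifolds. As in \cite{RZ1}, we assume that $Y$ is weak+ monotone, which holds if $c_1(Y)=0$ or if $Y$ is monotone. Coefficients lie in the Novikov field $\K$ over a base field $\mathbb B$.

For generic $\lambda>0$, write $HF^*(\lambda)$ for the Floer cohomology of a Hamiltonian equal to $\lambda H$ at infinity. The symbols $\lambda^\pm$ denote generic slopes just above and just below $\lambda$. Then $HF^*(0^+)\cong QH^*(Y)$, and continuation maps define the filtration by ideals
\[
\FF_\lambda=\ker\big(QH^*(Y)\to HF^*(\lambda^+)\big).
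\]

Let $\tau=k/m>0$ be a fraction in lowest terms. The fixed locus $Y_m$ of $\Z/m\subset\C^*$ has components $Y_{m,\beta}$, the {\bf torsion submanifolds}. Put
\[
B_{\tau,\beta}=Y_{m,\beta}\cap\{H=h\}\quad(h\gg0),\qquad B_\tau=\sqcup_\beta B_{\tau,\beta},\qquad
\mu_{\tau,\beta}=-2\textstyle\sum_i\lfloor\tau w_i\rfloor,
\]
where the $w_i$ are the weights of $T_yY$ at a minimum $y$ of $H|_{Y_{m,\beta}}$. One calls $\tau$ an {\bf outer period} if $B_\tau\neq\emptyset$. For non-empty $B_{\tau,\beta}$, the integer $\mu_{\tau,\beta}$ is its Floer grading \cite[Prop.1.15]{RZ2}.

\begin{thm}\cite[Thm.1.7, Thm.1.9, Prop.1.16]{RZ2}\label{ThmRZ}
There is a spectral sequence converging to $SH^*(Y,\Fi)$ whose $E_1$-page has a column $H^*(Y)$, and a column $\mathcal H_\tau^*$ for each outer period $\tau$. These fit into long exact sequences with the continuation maps $\psi_\tau$,
\begin{equation}\label{LES}
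\cdots\to HF^*(\tau^-)\xrightarrow{\psi_\tau}HF^*(\tau^+)\to\mathcal H^*_\tau\to HF^{*+1}(\tau^-)\to\cdots
\end{equation}
The group $\mathcal H_\tau^*$ is the limit of an energy spectral sequence starting from $\oplus_\beta H^*(B_{\tau,\beta};\mathcal L)[-\mu_{\tau,\beta}]$, for a local system $\mathcal L$ which is trivial when $c_1(Y)=0$.
\end{thm}

This leaves two things undetermined. The first is the $E_1$-page. Since $\omega$ is not exact near $B_\tau$, Floer solutions of high energy could produce ``vertical differentials'' and make $\mathcal H^*_\tau$ smaller than $H^*(B_\tau)$. In \cite{RZ2} these are excluded in particular cases, for instance by exactness or by degree arguments. The second is the set of differentials between columns, which is what determines $\FF_\lambda$. For toric manifolds see \cite{RZ4}, and for more recent computations in top degree see \cite{MZ}. We address both questions.

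\subsection{The $E_1$-page is ordinary cohomology}
Call the characteristic of $\mathbb B$ {\bf good} if it is zero, or if it is a prime $q$ such that no $H^*(Y_m;\Z)$ and no $H^*(B_\tau;\Z)$ has $q$-torsion. Only finitely many manifolds occur here, so only finitely many primes are excluded. Forgetting supports defines a map
\[
j_\tau:\ \bigoplus\nolimits_\beta H_c^*(Y_{m,\beta})[-\mu_{\tau,\beta}]\longrightarrow\bigoplus\nolimits_\beta H^*(Y_{m,\beta})[-\mu_{\tau,\beta}],
\]
which under Poincar\'e duality is the intersection form of $Y_m$.

\begin{thm}\label{ThmWall}
In good characteristic, for every rational $\tau>0$, the map $\psi_\tau:HF^*(\tau^-)\to HF^*(\tau^+)$ is isomorphic to $j_\tau$ as a map of graded $\K$-vector spaces.
\end{thm}

\begin{cor}\label{CorE1}
In good characteristic, the following hold.
\begin{enumerate}
\item The columns of the $E_1$-page are
\[
\mathcal H_\tau^*\cong\bigoplus\nolimits_\beta H^*(B_{\tau,\beta};\K)[-\mu_{\tau,\beta}],
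\]
with constant coefficients. In particular, when $c_1(Y)=0$ there are no vertical differentials.
\item For generic $\lambda$, we have $HF^*(\lambda)\cong\oplus_\alpha H^*(\F_\alpha)[-\mu_\lambda(\F_\alpha)]$, where $\mu_\lambda(\F_\alpha)=-2\sum\lfloor\lambda w_i\rfloor$ and the $w_i$ are the weights at $\F_\alpha$.
\item In each degree $i$, with $\tau$ running over the outer periods up to a given outer period $\lambda$,
\[
\dim QH^i(Y)-\min_{\tau\le\lambda}\rk j_\tau^i\ \le\ \dim\FF^i_\lambda\ \le\ \sum_{\tau\le\lambda}\dim\ker j^i_\tau .
\]
Both inequalities are equalities at the first outer period.
\end{enumerate}
\end{cor}

Part (2) appears in \cite{RZ1,RZ2} under the assumption $H^{\mathrm{odd}}(Y)=0$. In Section \ref{SecExamples} we determine the ranks left open in \cite[Sec.7.3--7.4]{RZ2}: the answer is $r=4$ for the Slodowy variety $\mathcal S_{32}$, and $(r,s)=(0,0)$ for $SL(2,\C)$-Higgs bundles in genus $2$.

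\subsection{All differentials are determined by the shift operator}
The isomorphisms in Theorem \ref{ThmWall} are not canonical, so they do not tell us how successive maps $\psi_\tau$ compose. Equivariant cohomology supplies this information. In this subsection, assume $c_1(Y)=0$ and $\operatorname{char}\mathbb B=0$.

The torus $\T=S^1\times S^1$ acts on loops, by loop rotation and by $\Fi$. Let $z$ and $a$ be the respective equivariant parameters. Put $R=\K[z,a]$ and $\m=(z,a)$, and let $M_\lambda$ be the $\T$-equivariant Floer cohomology at slope $\lambda$ (Section \ref{SecEquiv}).

\begin{thm}\label{ThmEquiv}
For generic $\lambda$, the $R$-module $M_\lambda$ is free and $M_\lambda/\m M_\lambda=HF^*(\lambda)$. For an outer period $\tau$, the continuation map $M_{\tau^-}\to M_{\tau^+}$ is, in suitable bases,
\[
\diag\big(1,\dots,1,(a-\tau z)^{e_1},\dots,(a-\tau z)^{e_l}\big).
\]
The $e_i$ are the sizes of the Jordan blocks of the Euler class of $B_\tau\to B_\tau/S^1$ acting on $H^*(B_\tau/S^1;\Q)$.
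\end{thm}

Thus different periods give coprime determinants, so each wall-crossing can be recovered from their composite. For an integer $N\ge1$, that composite is the continuation map
\[
\Sh_N:M_{0^+}\to M_{N^+}.
\]
Up to the Seidel and PSS isomorphisms, $\Sh_N$ is the $N$-th iterate of the {\bf shift operator} on equivariant quantum cohomology, in the Floer-theoretic form of Liebenschutz-Jones \cite{LJ}. Its algebro-geometric version is a Gromov--Witten count of sections \cite{MO,Ir}. Our proofs use only the definition of $\Sh_N$ as a continuation map. For $0\le\lambda\le N$ put
\[
\Delta_\lambda=\prod_{\text{outer }\tau\le\lambda}(a-\tau z)^{\dim H^*(B_\tau/S^1)},\qquad
V_\lambda=\{x\in M_{N^+}:\ \Delta_\lambda\, x\in\operatorname{Im}\Sh_N\}.
\]

\begin{thm}\label{ThmShift}
Up to a non-zero scalar $\det\Sh_N=\Delta_N$, so $\Delta_\lambda$ and $V_\lambda$ depend only on $\Sh_N$. There are isomorphisms $HF^*(\lambda^+)\cong V_\lambda/\m V_\lambda$ under which continuation maps are induced by the inclusions $V_\lambda\subset V_{\lambda'}$. In particular,
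\[
\FF_\lambda=\Sh_N^{-1}(\m V_\lambda)\,/\,\m M_{0^+}\ \subset\ M_{0^+}/\m M_{0^+}=QH^*(Y),
\]
and $\Sh_N$ determines, up to isomorphism, the spectral sequence formed by the columns of period at most $N$.
\end{thm}

\subsection{Method and related work}
Floer's equation for $\tau H$ has a circle symmetry that fixes every $1$-orbit. The principle that such a symmetry should eliminate all but the Morse trajectories goes back to Floer \cite{Fl} and Hofer--Salamon \cite{HS}. Multiple covers obstruct invariant transversality. For small Hamiltonians on closed manifolds, Fukaya--Ono \cite{FO} and Liu--Tian \cite{LT} overcame this by virtual methods.

We instead keep only a subgroup of large prime order $p$. Below a fixed area it acts freely on the solutions of positive area, so classical transversality arguments \cite{FHS,KS} apply, and those solutions are counted in multiples of $p$. The perturbation depends on $p$, but the determinantal ideals of the differential do not. Letting $p\to\infty$ gives the result in characteristic zero.

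A close precedent is the theorem of Atallah--Shelukhin \cite{AS} that a Hamiltonian diffeomorphism of prime order of a closed monotone manifold has no finite bars. Its proof uses Smith theory; see \cite{BSWX} for finite order maps of general closed manifolds. In the closed case the analogue of $\psi_\tau$ is automatically invertible, whereas here its rank is the issue. Equivariant Floer theory for a single circle in $\T$ is developed in \cite{RZ3}. The localisation theorem proved there, which concerns circles fixing no $B_\tau$, is the precursor of Theorem \ref{ThmEquiv}. In characteristic zero it also offers another route to Corollary \ref{CorE1}(2).

\begin{rmk}
We do not prove Theorem \ref{ThmWall} at the finitely many excluded primes. Nor do we prove Theorems \ref{ThmEquiv} and \ref{ThmShift} when $c_1(Y)\ne0$. The condition $c_1(Y)=0$ controls bubbling in families and makes the equivariant complexes polynomial in $z$ and $a$.
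\end{rmk}

\section{Floer theory on symplectic $\C^*$-manifolds}\label{SecSetup}

\subsection{Conventions and results used}
A {\bf symplectic $\C^*$-manifold} carries a $\C^*$-action which is pseudoholomorphic for an $\omega$-compatible $I$, and whose $S^1$-part is Hamiltonian. Being {\bf over a convex base} means that, outside a compact set, there is a proper pseudoholomorphic map $\Psi$ to a positive symplectisation which sends $X_H$ to the Reeb field. We write $\Fi_\theta$, $\theta\in\R/\Z$, for the flow of $X_H$, where $\omega(\cdot,X_H)=dH$.

{\bf Weak+ monotonicity} means that, on $\pi_2(Y)$, either $c_1=0$, or $\omega$ is a non-negative multiple of $c_1$, or the minimal Chern number $N_Y$ is at least $\dim_\C Y-1$. Generic families of almost complex structures with up to three parameters then have no spheres of negative Chern number. So Floer complexes, continuation maps and their homotopies are defined with integer counts \cite{HS,Se}. Degrees are taken modulo $2N_Y$, and lie in $\Z$ if $c_1(Y)=0$. The field $\K$ consists of the series $\sum n_iT^{v_i}$ with $n_i\in\mathbb B$ and real $v_i\to\infty$.

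Besides Theorem \ref{ThmRZ}, we use three facts from \cite{RZ1,RZ2}.
\begin{enumerate}
\item[(a)] Let $Y^0$ be a large compact sublevel set of the radial coordinate of $\Psi$. Suppose that outside $Y^0$ the Floer data are $(I,\lambda_sH)$, with $\lambda_s>0$ non-increasing in $s$. Then solutions whose ends lie in $Y^0$ stay in $Y^0$. Transversality is achieved by perturbing inside $Y^0$.
\item[(b)] The groups $HF^*(\lambda)$ and their continuation maps are independent of choices. A continuation map is an isomorphism if no outer period lies between its two slopes.
\item[(c)] Over $\Q$, we have $\dim H^*(Y_m)=\dim H^*(\F)$ for every $m$.
\end{enumerate}

\subsection{Twisted Floer solutions}
Fix $\tau=k/m$ and put $\sigma=\Fi_{-\tau}$, so that $\sigma^m=\mathrm{id}$ and $\mathrm{Fix}(\sigma)=Y_m$. Consider data with
\begin{equation}\label{TwistedData}
J_{s,t+1}=\sigma_*J_{s,t},\qquad K_{s,t+1}=K_{s,t}\circ\sigma^{-1}.
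\end{equation}
A {\bf twisted solution} is a map $u:\R^2\to Y$, of finite energy on $\R\times[0,1]$, such that
\begin{equation}\label{Floer}
\partial_su+J(\partial_tu-X_K)=0,\qquad u(s,t+1)=\sigma u(s,t).
\end{equation}
The substitution $u\mapsto\Fi_{\tau t}u$ identifies these with ordinary Floer cylinders for the data $(\Fi_{\tau t})_*J$ and $\tau H+K\circ\Fi_{-\tau t}$.

Let $b(s)$ be non-increasing, with $b=1$ for $s\le-1$ and $b=-1$ for $s\ge1$. On $Y_m$ choose
\[
g_s=b(s)H+f_s,
\]
where the $f_s$ are generic, supported in a fixed compact set, and independent of $s$ on each of $\{s\le-1\}$ and $\{s\ge1\}$. Then $g^+:=g_{-1}$ and $g^-:=g_1$ are Morse--Smale, and $g_s$ is a regular homotopy. The Morse complexes of $g^-$ and $g^+$ compute $H^*_c(Y_m;\Z)$ and $H^*(Y_m;\Z)$, and Morse continuation induces the natural map between them. Its mapping cone therefore computes $H^*(B_\tau;\Z)$. Write $d_0^\pm$ for the Morse differentials and $d_0$ for the differential of the cone.

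Extend $f_s$ to $Y$ using an $S^1$-invariant tubular neighbourhood of $Y_m$ and an invariant cut-off function. Then $g_s$ is $\sigma$-invariant, so its gradient along $Y_m$ is tangent to $Y_m$. Take $Y^0$ large enough to contain the supports. The {\bf standard datum} is
\[
\D_\eps:\qquad J=I,\quad K_s=\eps g_{\eps s}.
\]
It defines continuation from slope $\tau-\eps$ to slope $\tau+\eps$. For small $\eps$, all $m$-periodic orbits of $\eps g^\pm$ are constant. So the twisted $1$-orbits are the critical points of $g^\pm|_{Y_m}$. They are non-degenerate, since $d\sigma$ has no eigenvalue $1$ normal to $Y_m$.

By a {\bf datum} $\D$ we mean a perturbation of $\D_\eps$ inside $Y^0$ which satisfies \eqref{TwistedData}. Outside a fixed bounded interval of $s$, we require $J$ to be locally independent of $s$, and $K$ to be unchanged. The {\bf solutions of $\D$} are those of the continuation equation and those of the two $s$-independent equations at its ends. Call $\D$ {\bf regular} if it has the usual generic transversality properties.

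\subsection{The wall-crossing complex}
The {\bf area} of a solution is $\A(u)=\int_{\R\times[0,1]}u^*\omega$. As $u$ is $m$-periodic in $t$ and has constant limits, it closes up to a sphere of area $m\A(u)$. Its energy is
\begin{equation}\label{Energy}
\int_{\R\times[0,1]}|\partial_su|^2=\A(u)+K_{-\infty}(u(-\infty))-K_{+\infty}(u(+\infty))+\int_{\R\times[0,1]}(\partial_sK)(u).
\end{equation}
We count rigid solutions with weight $\pm T^{\A(u)}$. This differs from the usual weight by the two boundary terms in \eqref{Energy}, which amounts to rescaling generators by powers of $T$. A regular datum thus gives Floer differentials $d^\pm$, a chain map $\psi$ inducing $\psi_\tau$, and the cone differential
\[
d=\begin{pmatrix}-d^-&0\\ \psi&d^+\end{pmatrix}.
\]

\section{Floer solutions of small area}\label{SecSmall}

This section adapts the arguments for small Hamiltonians in \cite{SZ,HS} to twisted solutions.

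\begin{lm}\label{LmGap}
For every small $\delta>0$ there is an $\hbar>0$ with the following property. Suppose that the data \eqref{TwistedData} satisfy, on $Y^0$,
\begin{equation}\label{Small}
\|J-I\|_{C^2}+\|K\|_{C^3}+\int_\R\sup|\partial_sK|\,ds<\hbar.
\end{equation}
If $u$ is a twisted solution in $Y^0$ with constant limits and $\A(u)\le\hbar$, then $|du|\le\delta$ and $\A(u)=0$.
\end{lm}
\begin{proof}
Suppose the gradient bound fails for solutions $u_n$ with $\hbar_n\to0$. Their energies tend to zero by \eqref{Energy}. Centre $u_n$ at a maximum of $|du_n|$, and rescale the domain if these maxima are unbounded. A subsequence converges in $C^1_{\mathrm{loc}}$ to a non-constant $I$-holomorphic plane of zero energy, which is absurd.

So each loop $u(s,\cdot):\R/m\Z\to Y$ has length at most $m\delta$. Contracting it along short geodesics to $u(s,0)$ homotopes the sphere defined by $u$ into a path. Hence $\A(u)=0$.
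\end{proof}

\begin{lm}\label{LmMorse}
For small $\eps$, the solutions of $\D_\eps$ of area zero are exactly the $t$-independent Morse trajectories and Morse continuation trajectories in $Y_m$. They are regular, and their signs are the Morse-theoretic ones. A generator in $Y_{m,\beta}$ has degree $\mu_{\tau,\beta}$ plus its Morse index.
\end{lm}
\begin{proof}
Let $u$ have area zero, and put $\xi=\partial_tu$, which decays exponentially in $s$. Let $\nabla$ be a connection preserving $I$ and the metric. We use $L^2$-norms on $\R\times\R/m\Z$, and $C$ denotes constants independent of $\delta$ and $\eps$. Given $\delta$, Lemma \ref{LmGap} yields $|du|\le\delta$ once $\eps$ is small. Then
\begin{align*}
\|\nabla_s\xi+I\nabla_t\xi\|&\le C(\delta+\eps)\|\xi\|,\\
\|\nabla_t\xi\|^2&\le\|\nabla_s\xi+I\nabla_t\xi\|^2+C\delta^2\|\xi\|^2,\\
\|\xi\|&\le C\|\nabla_t\xi\|+C\delta\|\xi\|.
\end{align*}
The first line comes from differentiating \eqref{Floer} in $t$. The second is integration by parts, with an error term from the curvature. The third is the Poincar\'e inequality: each loop $u(s,\cdot)$ lies in a chart, and there its velocity has mean zero. Together they give $\|\xi\|\le C(\delta+\eps)\|\xi\|$, so $\xi=0$ for small $\delta$ and $\eps$. The twisting condition now forces $u\subset Y_m$, and \eqref{Floer} becomes the gradient equation.

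Along such a $u$ the linearised operator is $\nabla_s+I\partial_t+S(s)$, where $S=O(\eps)$ is independent of $t$. It preserves the splitting of twisted sections into the $t$-independent ones and those of mean zero over $\R/m\Z$. The former take values in $TY_m$, and on them we get the Morse operator. On the latter, the spectrum of $I\partial_t$ avoids $(-2\pi/m,2\pi/m)$. There the operator is invertible, and stays so as $S$ is scaled to zero. This proves regularity, and identifies the determinant line with the Morse one.

It remains to compare gradings and orientation lines. For any $y\in Y_m$, consider a Cauchy--Riemann operator on a cap of the orbit $\Fi_{\tau t}(y)$, with the asymptotic operator obtained by taking $S=\eps\cdot\mathrm{id}$. It can be chosen complex linear, so its determinant line has a canonical orientation, continuous in $y$. The degree it defines is constant on $Y_{m,\beta}$ modulo $2N_Y$. At a minimum of $H|_{Y_{m,\beta}}$ the linearised flow is a sum of rotations with speeds just above $\tau w_i$, so this degree is $-2\sum\lfloor\tau w_i\rfloor=\mu_{\tau,\beta}$.

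The cap operator of a generator is obtained from this one by gluing a $t$-independent cylinder operator which moves $S$ to the Hessian of $\eps g^\pm$. By the splitting above, that cylinder contributes the Morse index and the Morse orientation line. The splitting is preserved by gluing $t$-independent operators, so the signs agree.
\end{proof}

Fix such $\delta$, $\hbar$ and $\eps$. For a ring $S$, let $\Lambda_S$ be the ring of series $\sum n_iT^{v_i}$ with $n_i\in S$ and $0\le v_i\to\infty$.

\begin{cor}\label{CorU}
There is a contractible $C^\infty$-neighbourhood $\U$ of $\D_\eps$, whose members satisfy \eqref{Small}, with the following properties.
\begin{enumerate}
\item For $\D\in\U$, the area zero moduli spaces of negative expected dimension are empty. Those of dimension zero are regular and compact, and their count is $d_0$. Here the constant solutions of the $s$-independent equations are discarded, as usual.
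\item For regular $\D\in\U$, the matrix $d$ has entries in $\Lambda_\Z$, and its $T^0$-coefficient is $d_0$.
\item For regular $\D,\D'\in\U$, we have $d'=\Phi d\Phi^{-1}$, where $\Phi$ is degree-preserving, block triangular, and invertible over $\Lambda_\Z$.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{LmGap}, area zero solutions have bounded gradient. So, as $\D\to\D_\eps$, they converge to broken area zero solutions of $\D_\eps$. All pieces of such a limit are regular by Lemma \ref{LmMorse}. Additivity of the index and the implicit function theorem now give (1). Lemma \ref{LmGap} also excludes negative areas, which gives (2).

For (3), join $\D$ to $\D'$ by a slow generic path in $\U$. It gives continuation maps $\Phi^\pm$ between the complexes at each end, and a chain homotopy $h$ between $\Phi^+\psi$ and $\psi'\Phi^-$. All the data involved satisfy \eqref{Small}, so these maps have entries in $\Lambda_\Z$. Comparing with the constant path at $\D_\eps$, as in (1), shows that the $T^0$-coefficient of $\Phi^\pm$ is the identity. So the induced map of cones, $\Phi=\left(\begin{smallmatrix}\Phi^-&0\\ h&\Phi^+\end{smallmatrix}\right)$, is invertible over $\Lambda_\Z$.
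\end{proof}

\section{Transversality with a cyclic symmetry}\label{SecPrime}

We write $A\equiv A'\bmod(p,T^E)$ if the coefficients of $T^v$ in $A$ and $A'$ agree modulo $p$ for all $v<E$.

\begin{prop}\label{PropPrime}
Let $E>0$, and let $p$ be a prime with $p\equiv1\bmod 2m$ and $p\hbar>E$. Then there is a regular datum in $\U$ whose cone differential satisfies $d\equiv d_0\bmod(p,T^E)$.
\end{prop}
\begin{proof}
Note that $\sigma^p=\sigma$. Call a datum {\bf symmetric} if
\[
J_{s,t+1/p}=\sigma_*J_{s,t},\qquad K_{s,t+1/p}=K_{s,t}\circ\sigma^{-1}.
\]
This implies \eqref{TwistedData}, and it holds for $\D_\eps$. For a symmetric datum, the formula
\[
(\rho u)(s,t)=\sigma^{-1}u(s,t+\tfrac1p)
\]
defines an action of $\Z/p$ on solutions. It preserves areas and fixes every generator.

\emph{Step 1: the action is free on solutions with $0<\A(u)\le E$.} Let the datum be symmetric and lie in $\U$. Suppose $\rho u=u$ and $\A(u)\le E$. Then $v(s,t)=u(s/p,t/p)$ satisfies $v(s,t+1)=\sigma v(s,t)$. It is a twisted solution for the data $(J_{s/p,t/p},\frac1pK_{s/p,t/p})$, which again satisfy \eqref{TwistedData} and \eqref{Small}. Its area is $\A(u)/p<\hbar$. By Lemma \ref{LmGap}, $\A(u)=0$.

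\emph{Step 2: free solutions are regular for generic symmetric data.} Suppose $\rho u\ne u$. Since $p$ is prime, the solutions $u_i=\rho^iu$, $i\in\Z/p$, are distinct. Let $\eta$ lie in the cokernel of the linearised operator at $u$, and suppose it annihilates all symmetric variations of the datum. By the Sard--Smale theorem it suffices to prove that $\eta=0$.

Any variation supported in $0<t<1/p$ extends to a symmetric one. The pairing of that extension with $\eta$ is the sum over $i$ of the pairings of the original variation with $\rho^i\eta$ along $u_i$. It is therefore enough to find an open set of points $(s,t)$ at which the usual local variations along $u$ miss all $u_i$ with $i\neq0$. Indeed, $\eta$ then vanishes on that set, and hence everywhere by unique continuation.

For the continuation equation we vary $K$ near $(s,t,u(s,t))$, so we need $u(s,t)\ne u_i(s,t)$ for all $i\ne0$. By unique continuation this holds on a dense open set.

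For an $s$-independent equation we vary $J$ near $(t,u(s,t))$. By \cite[Thm.4.3]{FHS}, there is a dense open set on which $\partial_su\ne0$ and $u(s,t)$ is neither a limit of $u$ nor a point of $u(\R\setminus\{s\},t)$. We need in addition that $u(s,t)\notin u_i(\R,t)$ for $i\ne0$. This condition is open there. If it failed on an open set then, as in the proof of that theorem, we would have $u(s,t)=u_i(\kappa(s,t),t)$ on a smaller open set, with $\kappa$ smooth. Substituting into \eqref{Floer} gives
\[
(\partial_s\kappa-1)\,\partial_su_i+\partial_t\kappa\,J\partial_su_i=0,
\]
so $\kappa=s+c$. By unique continuation, $u(s,t)=(\rho^iu)(s+c,t)$ everywhere. Iterating $p$ times shows that $u$ is $pc$-periodic in $s$. Since $u$ has finite non-zero energy, $c=0$. This contradicts $u\ne u_i$.

\emph{Step 3: compactness.} The general position arguments for simple spheres \cite{HS,Se} perturb $J$ near a single value of $t$, and symmetry does not restrict such perturbations. So a generic symmetric datum has no spheres of negative Chern number. Likewise, its rigid solutions of area at most $E$, and its $1$-orbits, miss the spheres of Chern number zero.

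By Steps 1 and 2 and Corollary \ref{CorU}(1), the moduli spaces of area at most $E$ and negative expected dimension are empty. The usual index count therefore excludes breaking and bubbling in dimension zero. So there are finitely many rigid solutions of area at most $E$, and all are regular.

\emph{Step 4: the count.} The symmetry acts on the orientation line of each generator, compatibly with gluing. As $p$ is odd, it preserves orientations, so $u$ and $\rho u$ have the same sign. By Step 1, the rigid solutions with given ends and given area in $(0,E]$ contribute a multiple of $p$. Those of area zero contribute $d_0$. Finally, perturb to a regular datum, not necessarily symmetric. By Step 3, a small enough perturbation leaves the counts of area less than $E$ unchanged.
\end{proof}

\section{Degeneration of the energy spectral sequence}\label{SecDegen}

\subsection{From large primes to characteristic zero}
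Let $S$ be $\Z$ or $\Z[z,a]$, with $|z|=|a|=2$ and $|T|=0$. Call a matrix over $\Lambda_S$ {\bf homogeneous} if it represents a homogeneous map of graded free modules. For $S=\Z$ this is no condition. Write $\mathfrak I_n(A)\subset S\otimes\K$ for the ideal generated by the $n\times n$ minors of $A$.

\begin{lm}\label{LmAlg}
Let $\operatorname{char}\mathbb B=0$. Let $A$ be a homogeneous matrix over $\Lambda_S$, with $T^0$-coefficient $A_0$. Suppose that for each $E$ there are infinitely many primes $p$ for which
\[
PAQ\equiv A_0\mod(p,T^E)
\]
for some invertible matrices $P,Q$ over $\Lambda_S$. Then $\mathfrak I_n(A)=\mathfrak I_n(A_0)$ for all $n$.
\end{lm}
\begin{proof}
Let $\mathfrak a\subset S$ be the homogeneous ideal generated by the $n\times n$ minors of $A_0$. Let $\sum c_vT^v$ be an $n\times n$ minor of $A$, of degree $e$. Fix $v$ and take $E>v$. By the Cauchy--Binet formula, this minor is a $\Lambda_S$-linear combination of minors of $PAQ$. Hence $c_v\in\mathfrak a+pS$ for infinitely many $p$. The class of $c_v$ in the finitely generated abelian group $S_e/\mathfrak a_e$ is thus divisible by infinitely many primes, so it is torsion. This shows that the minor lies in $\mathfrak a_e\otimes\K$, and so $\mathfrak I_n(A)\subset\mathfrak I_n(A_0)$.

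Conversely, in any degree $e$, choose homogeneous $S$-linear combinations of minors of $A_0$ which form a basis of $\mathfrak a_e\otimes\Q$. The same combinations of minors of $A$ have that basis as their $T^0$-coefficients, so they are linearly independent over $\K$. The two ideals therefore have equal dimension in each degree.
\end{proof}

\subsection{Proof of Theorem \ref{ThmWall}}
Fix a regular datum in $\U$. By Dirichlet's theorem there are infinitely many primes $p\equiv1\bmod2m$. So Proposition \ref{PropPrime} and Corollary \ref{CorU}(3) show that Lemma \ref{LmAlg}, with $S=\Z$, applies to the restriction $A$ of $d$, $d^+$ or $d^-$ to any one degree. In characteristic zero it gives $\rk A=\rk A_0$.

In good characteristic $q>0$, writing the characteristic as a subscript, we have
\[
\rk_qA_0\le\rk_qA\le\rk_0A=\rk_0A_0.
\]
The outer terms agree, because the three Morse complexes compute $H^*(B_\tau;\Z)$, $H^*(Y_m;\Z)$ and $H_c^*(Y_m;\Z)$, and these have no $q$-torsion (for the last group, by Poincar\'e duality). So again $\rk A=\rk A_0$.

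The ranks of $d^\pm$ show that $HF^*(\tau^-)$ and $HF^*(\tau^+)$ have the same graded dimensions as the source and target of $j_\tau$. Moreover, for a mapping cone,
\[
\rk d|_i=\rk d^-|_{i+1}+\rk d^+|_i+\rk\psi_\tau|_{i+1},
\]
and the same identity holds for $d_0$ and $j_\tau$. Thus $\psi_\tau$ and $j_\tau$ have the same rank in each degree. \qed

\subsection{Proof of Corollary \ref{CorE1}}
By \eqref{LES} and Theorem \ref{ThmWall}, $\mathcal H_\tau^i\cong\operatorname{coker}j_\tau^i\oplus\ker j_\tau^{i+1}$. Comparing with the exact sequence
\[
\cdots\to H_c^*(Y_{m,\beta})\to H^*(Y_{m,\beta})\to H^*(B_{\tau,\beta})\to H_c^{*+1}(Y_{m,\beta})\to\cdots
\]
gives the isomorphism in (1). When $c_1(Y)=0$, the energy spectral sequence thus has a limit of the same dimension as its first page, so it degenerates.

For (2), choose $\tau=k/m$ close to $\lambda$, with $m$ larger than the absolute value of every weight. Then $Y_m=\F$ and $HF^*(\lambda)\cong HF^*(\tau^+)$, so Theorem \ref{ThmWall} applies.

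For (3), fact (b) shows that $\FF_\lambda$ is the kernel of the composite of the $\psi_\tau$ over the outer periods $\tau\le\lambda$. The rank of a composite is at most that of each factor, and its nullity is at most the sum of their nullities. \qed

\section{Equivariant wall-crossing and the shift operator}\label{SecEquiv}

In this section $c_1(Y)=0$ and $\operatorname{char}\mathbb B=0$.

\subsection{The equivariant complex}
We use the Borel construction of equivariant Floer theory. See \cite{BO} for loop rotation, \cite{LJ} for tori, and \cite{RZ3} for circles in $\T$ on symplectic $\C^*$-manifolds. The element $(\theta,\phi)\in\T=(\R/\Z)^2$ sends a loop $x$ to $t\mapsto\Fi_\phi x(t-\theta)$. The classes $z,a\in H^2(B\T)$ correspond to the characters $\theta,\phi$.

Let $E\T=S^\infty\times S^\infty$. The standard Morse function on $B\T=\C P^\infty\times\C P^\infty$ has a critical point $o_{ij}$ of index $2i+2j$ for each $i,j\ge0$. Choose Floer data depending $\T$-equivariantly on $w\in E\T$, invariant under the two coordinate shifts, and equal to $(I,\lambda H)$ outside $Y^0$. The complex is the free $R$-module on the $1$-orbits, with differential $\sum z^ia^j\delta_{ij}$. Here $\delta_{ij}$ counts pairs $(w,u)$ modulo $\R\times\T$, where $w(s)$ is a gradient line in $E\T$ lying over a line from $o_{ij}$ to $o_{00}$, and $u$ solves Floer's equation for the data at $w(s)$.

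Solutions stay in $Y^0$ by (a). All spheres have Chern number zero, so they sweep out codimension four in a generic family of any dimension, and do not affect the counts. As $\delta_{ij}$ has degree $1-2i-2j$, the sum is finite and only a finite-dimensional part of $E\T$ matters. The cohomology is $M_\lambda$, and continuation maps have their usual invariance and composition properties. Setting $z=a=0$ gives back the ordinary Floer complex and continuation maps.

Fix $\tau=k/m$. On the orbits $\Fi_{\tau t}(y)$, $y\in Y_m$, the torus acts by $y\mapsto\Fi_{\phi-\tau\theta}(y)$. So it acts on $Y_m$ through the circle $G=S^1/(\Z/m)$, by the character $m\phi-k\theta$. The generator of $H^2(BG)$ pulls back to $mL$, where
\[
L=a-\tau z.
\]

\begin{prop}\label{PropEquiv}
Corollary \ref{CorU} and Proposition \ref{PropPrime} hold, over $\Lambda_{\Z[z,a]}$, for the equivariant complexes at slopes $\tau^\pm$ and the cone of the continuation map between them. Now $d_0$ is the differential of the cone of a map of equivariant Morse complexes which induces the natural map $j_\T:H^*_{\T,c}(Y_m)\to H^*_\T(Y_m)$.
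\end{prop}
\begin{proof}
In Section \ref{SecSetup}, let the functions $f_s$ on $Y_m$ depend also on $w\in E\T$. Choose them equivariant, shift-invariant, and generic for equivariant Morse theory. This is possible because $\T$ acts freely on $E\T$. Extending to $Y$ as before gives $\sigma$-invariant functions with
\[
g_{s,(\theta,\phi)w}=g_{s,w}\circ\Fi_{\tau\theta-\phi}.
\]
This identity says that the Hamiltonians $\tau H+\eps g_{\eps s,w}\circ\Fi_{-\tau t}$ form a $\T$-equivariant family. We take these, with $J=I$, as the standard datum, and we slow down the flow on $E\T$ by the factor $\eps$. Perturbations are now equivariant and shift-invariant. In the $s$-independent equations we also allow $K$ to be perturbed away from the critical orbits in $E\T$, which does not change the generators.

The degrees of the generators do not depend on $\eps$, so we can fix in advance the finite-dimensional part of $E\T$ that matters. Its gradient lines have bounded length. So for small $\eps$ the data along each of them satisfy \eqref{Small}, and Lemma \ref{LmGap} applies. The proof of Lemma \ref{LmMorse} also applies: its estimates allow arbitrary $s$-dependence, and varying $w$ only contributes $t$-independent terms to the linearisation. Thus the area zero solutions are the equivariant Morse trajectories, and they are regular. Corollary \ref{CorU} follows as before.

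On untwisted loops, $\rho$ is the element $(-\frac1p,\tau-\frac\tau p)\in\T$. Since $\T$ is abelian, we may require the datum at every $w$ to be symmetric, and the standard datum has this property. Then $\Z/p$ acts on the moduli spaces by $(w,u)\mapsto(w,\rho u)$. As $\T$ acts freely on $E\T$, a pair is fixed modulo $\R\times\T$ only if $\rho u=u$; translations in $s$ are excluded as in Step 2.

Steps 1, 3 and 4 of Proposition \ref{PropPrime} are unchanged, and so is Step 2 when $w$ is constant. A non-constant $w$ projects injectively to $B\T$ and is disjoint from its shifted copies. We can therefore vary $K$ near a single point of $w$, inductively in $i+j$, and the argument given for the continuation equation applies.
\end{proof}

\subsection{Proof of Theorem \ref{ThmEquiv}}
By (c), Poincar\'e duality and the localisation theorem, $H^*_G(Y_m;\Q)$ and $H^*_{G,c}(Y_m;\Q)$ are free $\Q[L]$-modules of rank $\dim H^*(\F)$. The natural map between them has cone $H^*_G(B_\tau;\Q)=H^*(B_\tau/S^1;\Q)$, which is a torsion module. So that map is injective with this cokernel, and its Smith normal form is
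\[
D=\diag(1,\dots,1,L^{e_1},\dots,L^{e_l}).
\]
The map $j_\T$ is obtained from it by extending scalars to $R$.

By Proposition \ref{PropEquiv} and Lemma \ref{LmAlg}, the matrices $d^\pm$ and $d$ have the same determinantal ideals as $d_0^\pm$ and $d_0$. The rank of $d_0^\pm$ at $z=a=0$ equals its rank over $\K(z,a)$, since in both cases the cohomology has dimension $\dim H^*(\F)$. So the same holds for $d^\pm$. Cancel invertible entries of $d^\pm$ until the remaining differential has entries in $\m$. That differential has rank zero at the origin, hence generically, so it vanishes. Thus each complex is the direct sum of a contractible complex and a free module with zero differential. This proves that $M_{\tau^\pm}$ is free and reduces to $HF^*(\tau^\pm)$ modulo $\m$.

If no outer period lies between two generic slopes, the equivariant continuation map between them is an isomorphism. Indeed, by (b) its cone is acyclic modulo $\m$, so the same cancellation leaves nothing. This gives the first claim for all generic $\lambda$.

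Let $c:M_{\tau^-}\to M_{\tau^+}$ be the continuation map. After splitting off the contractible summands, $d$ and $d_0$ are equivalent to $\mathrm{id}_r\oplus c\oplus0$ and $\mathrm{id}_r\oplus D\oplus0$ respectively, with the same $r$. Hence $\mathfrak I_n(c)=\mathfrak I_n(D)$ for all $n$. Let $L^e$ be the entry of $D$ of least degree. The entries of $c$ are homogeneous and generate the ideal $(L^e)$. So all of them are divisible by $L^e$, and one is a non-zero scalar multiple of it. Use that entry to clear its row and column. The remaining block has the same determinantal ideals as the remaining block of $D$. By induction, $c$ is equivalent to $D$. \qed

\subsection{Proof of Theorem \ref{ThmShift}}
By Theorem \ref{ThmEquiv}, and since $\sum e_i=\dim H^*(B_\tau/S^1)$, the continuation maps
\[
M_{0^+}\to M_{\lambda^+}\to M_{N^+}
\]
have determinants $\Delta_\lambda$ and $\Delta_N/\Delta_\lambda$, up to non-zero scalars. They are therefore injective, and we regard them as inclusions. We claim that $M_{\lambda^+}=V_\lambda$.

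The adjugate matrices give $\Delta_\lambda M_{\lambda^+}\subset M_{0^+}$ and $(\Delta_N/\Delta_\lambda)M_{N^+}\subset M_{\lambda^+}$. The first inclusion says that $M_{\lambda^+}\subset V_\lambda$. Conversely, let $x\in V_\lambda$, and expand it over $\K(z,a)$ in a basis of $M_{\lambda^+}$. Both $\Delta_\lambda x$ and $(\Delta_N/\Delta_\lambda)x$ lie in $M_{\lambda^+}$. So the reduced denominator of each coefficient divides two coprime polynomials, and must be constant. Thus $x\in M_{\lambda^+}$, which proves the claim.

Reducing modulo $\m$ gives the descriptions of $HF^*(\lambda^+)$, of the continuation maps, and of $\FF_\lambda$. Finally, the spectral sequence is that of the exact couple \eqref{LES}. Over a field, this couple is determined up to isomorphism by the sequence of composable maps $\psi_\tau$. Explicitly, each bar $[\tau,\tau')$ in degree $i$ of the persistence module $V_\lambda/\m V_\lambda$ gives a rank one differential from degree $i-1$ of column $\tau'$ to degree $i$ of column $\tau$. \qed

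\section{Explicit examples}\label{SecExamples}

We work in characteristic zero, and $\K_i$ denotes a copy of $\K$ in degree $i$.

\begin{ex}[{\bf Slodowy variety $\mathcal S_{32}$}]
Let $Y$ be the resolution of $\mathcal S_{32}$ with the Kazhdan action. We take the following data from \cite[Sec.7.3]{RZ2}. The cohomology is $H^*(Y)=\K_0\oplus\K_2^4\oplus\K_4^5$, and the first two outer periods are $\frac15$ and $\frac13$. The manifold $B_{1/5}$ consists of two circles, with $\mu_{1/5,\beta}=2$. The components of $B_{1/3}$ have the cohomology of one $S^3$, two copies of $S^2\times S^1$ and four circles, all with $\mu_{1/3,\beta}=0$. It is shown there that $\FF_{1/3}=\K_2^r\oplus\K_4^5$ for some $r\in\{2,3,4\}$.

All the groups $HF^*(\lambda)$ lie in even degrees. So \eqref{LES} and Corollary \ref{CorE1}(1) give
\[
\dim HF^2(\tfrac13^-)=4+b_0(B_{1/5})=6,\qquad \dim\ker\psi_{1/3}|_{HF^2}=b_1(B_{1/3})=6.
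\]
Thus $\psi_{1/3}$ vanishes in degree $2$, and $r=4$. That is, $\FF_{1/3}=H^{\ge2}(Y)$.
\end{ex}

\begin{ex}[{\bf Higgs bundles of rank two}]
Let $Y$ be the moduli space of $SL(2,\C)$-Higgs bundles of odd degree on a curve of genus $g\ge2$. The weights at fixed points lie in $\{-1,0,1,2\}$ \cite[Sec.7]{Hi}, so the first two outer periods are $\frac12$ and $1$. It is known that $\FF_1=H^*(Y)$ \cite[Sec.7.4]{RZ2}.

As no negative even weight occurs, each component of $Y_2$ contains exactly one $\F_\alpha$. It is then diffeomorphic to the weight $2$ part $W_\alpha$ of the normal bundle of $\F_\alpha$ \cite[Sec.2.2]{RZ2}. Under the Thom isomorphism, $j_{1/2}$ is cup product with the Euler classes $e(W_\alpha)$. Let $\mu_\alpha$ be the Morse--Bott index of $\F_\alpha$. Corollary \ref{CorE1}(3) gives the remaining ranks of the filtration in every genus:
\[
\dim\FF_{1/2}^i=\sum\nolimits_\alpha\dim\big\{x\in H^{i-\mu_\alpha}(\F_\alpha):\ e(W_\alpha)\cup x=0\big\}.
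\]

For $g=2$ there are two fixed components. At the minimum, $W_\alpha$ has rank zero and contributes nothing. The other component is a curve with $b_1=34$ and $\mu_\alpha=4$. Its bundle $W_\alpha$ has rank two, so $e(W_\alpha)=0$. Hence
\[
\FF_{1/2}\cong\K_4\oplus\K_5^{34}\oplus\K_6.
\]
In particular, the ranks $r$ and $s$ in degrees $2$ and $3$, left open in \cite[Sec.7.4]{RZ2}, are both zero.
\end{ex}

\begin{ex}[{\bf A check of Theorem \ref{ThmShift}}]
Let $Y=\C^n$ with weights $w_i>0$. Each $B_\tau/S^1$ is a weighted projective space of total Betti number $\#\{i:\tau w_i\in\Z\}$. So, up to a scalar,
\[
\Sh_1=\prod_{i=1}^n\prod_{k=1}^{w_i}(w_ia-kz),
\]
which is the familiar product formula for the shift operator of a representation (cf.\,\cite{Ir}). Here $V_\lambda=(\Delta_1/\Delta_\lambda)R$. Thus $1\in\FF_\lambda$ exactly when $\Delta_\lambda\in\m$, that is, when $\lambda\ge1/\max w_i$.
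\end{ex}

\end{document}
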